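\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,mathrsfs,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\LH}{L_{\mathrm{H}}}
\newcommand{\LOU}{L_{\mathrm{OU}}}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Friction-uniform convergence of Langevin dynamics]{Friction-uniform convergence of Langevin dynamics with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

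\begin{abstract}
Underdamped Langevin dynamics with a possibly singular potential is shown to converge to its Gibbs measure $\mu$ at rate $\min(\gamma,\gamma^{-1})$ in $L^2(\rme^{\beta H}d\mu)$ for all $|\beta|<1$, and in weighted total variation. Neither the norms nor the prefactors depend on the friction $\gamma$. This removes, under the same hypotheses, the degeneracy at large friction in a theorem of Camrud, Herzog, Stoltz and Gordina. In $L^2(d\mu)$ we also replace their Hessian bound by a first-order virial condition, which covers logarithmic gases and whose constant is sharp in dimension $d\geq2$. Both results rest on a comparison between different frictions that requires no growth condition. Finally, we show that a Poincar\'e inequality alone does not imply exponential convergence, and that the Helffer--Nier conjecture fails for general smooth potentials.
\end{abstract}

\maketitle

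\section{Introduction}

Langevin dynamics is a standard way of sampling the Gibbs measure $\mu\propto\rme^{-H}$ of a Hamiltonian
\[
H(q,p)=\frac{|p|^2}{2}+U(q).
\]
The friction $\gamma>0$ is a free parameter of the method, so it matters how convergence estimates depend on it. The energy is a slow variable when $\gamma$ is small, and the position is a slow variable when $\gamma$ is large. The best possible rate is therefore of order
\[
\nu=\nu_\gamma:=\min(\gamma,\gamma^{-1}).
\]

At fixed friction, geometric ergodicity was proved with Lyapunov functions by Wu~\cite{Wu}, Mattingly, Stuart and Higham~\cite{MSH} and Talay~\cite{Talay}. It was extended to Lennard--Jones interactions by Herzog and Mattingly~\cite{HerMat} and to Coulomb interactions by Lu and Mattingly~\cite{LuMat}. The dependence on $\gamma$ is more easily followed with the Hilbert space methods of Villani~\cite{Villani} and Dolbeault, Mouhot and Schmeiser~\cite{DMS}. Explicit rates in $L^2(d\mu)$ are now available~\cite{CLW,BS,FLL} from a Poincar\'e inequality and some control of $\nabla^2U$; in~\cite{FLL}, a lower bound on $\nabla^2U$ over $\R^d$ suffices.

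For singular potentials, Camrud, Herzog, Stoltz and Gordina~\cite{CHSG} assumed that for \emph{every} $\varepsilon>0$ there is $C_\varepsilon>0$ with
\begin{equation}\label{eq:hess}
|\nabla^2U|\leq\varepsilon|\nabla U|^2+C_\varepsilon .
\end{equation}
They obtained a rate of order $\nu$ in $L^2(d\mu)$ and in $L^2((1+mW^*)d\mu)$, where $W^*$ is a Lyapunov function depending on $\gamma$. Their weighted estimate degenerates as $\gamma\to\infty$, since $m$ is then typically exponentially small in a power of $\gamma$. Their hypothesis, which is kept in the recent extension by Chen, Grothaus and Pfohl~\cite{CGP}, also excludes logarithmic singularities. In another direction, following work of Bedrossian and Liss~\cite{BL}, Elesaely, Herzog and Liss~\cite{EHL} proved a minorization on the time scale $\gamma^{-1}$ for $\gamma\ll1$. Combined with a Lyapunov function, it gives the optimal rate in weighted total variation at small friction.

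Our first result, Theorem~\ref{thm:main}, treats all frictions under the hypotheses of~\cite{CHSG}. It gives the rate $\nu$, with a fixed weight and a fixed prefactor, in weighted total variation and in the full range of spaces $L^r(\rme^{\beta H}d\mu)$. What is new here is the regime $\gamma\to\infty$. For $\gamma\to0$ we recover the convergence provided by~\cite{EHL} with a different proof.

It is then natural to ask whether the Hessian bound can be dropped altogether, keeping only the Poincar\'e inequality. We show that no such bound is needed for the scaling in $\gamma$: a gap in $L^2(d\mu)$ at one friction always yields the rate $\nu$ at all frictions (Theorem~\ref{thm:transfer}). The gap itself follows from a virial condition involving only $\nabla U$ (Theorem~\ref{thm:virial}). The answer to the question is nevertheless negative. At the critical value of the virial constant, there is a potential with a Poincar\'e inequality and no gap (Theorem~\ref{thm:counter}). The same obstruction disproves the conjecture of Helffer and Nier~\cite[Conjecture~1.2]{HN} that the Kramers--Fokker--Planck operator has compact resolvent if and only if the Witten Laplacian does. See~\cite{Li} and~\cite[Remark~1.21]{ABL} for positive results under additional hypotheses.

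Section~\ref{sec:setting} contains the assumptions and the statements. In Section~\ref{sec:proofs}, the convergence theorems are deduced from three propositions, which are established in Sections~\ref{sec:lyap} and~\ref{sec:aux}. The counterexamples are built in Section~\ref{sec:counter}.

\section{Mathematical setting and statement of the main results}\label{sec:setting}

\subsection{Setting and assumptions}

We consider
\begin{equation}\label{eq:sde}
dq_t=p_t\,dt,\qquad dp_t=-\nabla U(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dB_t
\end{equation}
on $\X=\OO\times\R^d$, where $\OO\subset\R^d$ is the set on which $U$ is finite. We write $x=(q,p)$. The generator is
\[
L=\LH+\gamma\LOU,\qquad \LH=p\cdot\nabla_q-\nabla U\cdot\nabla_p,\qquad\LOU=\Delta_p-p\cdot\nabla_p ,
\]
and the semigroup is $P_t$, or $P_t^\gamma$ when the friction has to be specified.

\begin{Assumption}\label{ass:basic}
The set $\OO$ is open and connected, $U\in C^\infty(\OO;[0,\infty))$, the sets $\{U\leq k\}$ are compact subsets of $\OO$, and $\rme^{-U}$ is integrable.
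\end{Assumption}

Let $\mu$ be the probability measure proportional to $\rme^{-H}dq\,dp$. We write $\mu(\phi)=\int\phi\,d\mu$, and denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and inner product of $L^2(d\mu)$. For a signed measure, $\|\pi\|_\TV=|\pi|(\X)$. We use the following standard consequences of Assumption~\ref{ass:basic}, H\"ormander's theorem and the support theorem; see~\cite[Section~2]{CHSG} and~\cite{HerMat,MSH}. They also hold for a smooth potential on a flat torus.
\begin{itemize}
\item[(F1)] The process does not explode and $\mu$ is invariant. The adjoint of $P_t$ in $L^2(d\mu)$ is $\mathcal RP_t\mathcal R$, where $\mathcal R\phi(x)=\phi(\bar x)$ and $\bar x=(q,-p)$.
\item[(F2)] For $t>0$, $P_t(x,dy)=k_t(x,y)\mu(dy)$ with $k$ smooth, and $P_t$ is strong Feller. For $\phi\in C_{\rm c}^\infty(\X)$, the function $u=P_t\phi$ is smooth for $t>0$ and solves $\partial_tu=Lu$.
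\item[(F3)] For fixed $\gamma$ and compact $K\subset\X$, there are $t>0$ and a nonzero positive measure lying below $P_t(x,\cdot)$ for every $x\in K$.
\end{itemize}

Together with Assumption~\ref{ass:basic}, the next condition makes up the hypotheses of~\cite{CHSG}. Matrices carry the operator norm.

\begin{Assumption}\label{ass:hess}
One has $|\nabla U|\to\infty$ as $U\to\infty$, and \eqref{eq:hess} holds for every $\varepsilon>0$.
\end{Assumption}

\begin{Definition}
The potential satisfies the \emph{virial condition with constant $\theta>0$} if there is a bounded vector field $X\in C^\infty(\OO;\R^d)$ such that $X\cdot\nabla U\geq1$ outside a compact subset of $\OO$ and
\[
\forall q\in\OO,\quad\forall y\in\R^d,\qquad y\cdot\nabla X(q)y\leq\theta|y|^2 .
\]
\end{Definition}

\begin{Remark}\label{rem:examples}
Here are four examples. The fields in (a) and (d) are adapted from~\cite{HerMat,CHSG} and~\cite{LuMat}, respectively.

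(a) Suppose that $|\nabla U|\to\infty$ as $U\to\infty$ and that \eqref{eq:hess} holds for \emph{one} $\varepsilon$. Let $\sigma=C_\varepsilon/\varepsilon$. The derivative of $F\mapsto F/(|F|^2+\sigma)$ has norm at most $(|F|^2+\sigma)^{-1}$. Hence $X=(\theta/\varepsilon)\nabla U/(|\nabla U|^2+\sigma)$ works for any $\theta>\varepsilon$.

(b) If $d=1$ and $|U'|\to\infty$ as $U\to\infty$, then $X=\theta\tanh(q-q_0)$, with $q_0\in\OO$, works for any $\theta$.

(c) If $\OO=\R^d$ and $q\cdot\nabla U\geq c|q|$ for large $q$, with $c>0$, then $X=\theta Aq/\sqrt{A^2+|q|^2}$ works for any $\theta$ once $Ac\theta>1$.

(d) Consider $N$ particles in $\R^k$, ordered if $k=1$, with
\[
U=\frac12\sum_i|q_i|^2+\sum_{i<j}\Phi(|q_i-q_j|)+\text{const}.
\]
Assume that $\Phi$ is smooth on $(0,\infty)$, that $\Phi\to+\infty$ and $\Phi'\to-\infty$ at $0$, and that $\Phi'$ is bounded on $[1,\infty)$. With $e_{ij}=(q_i-q_j)/|q_i-q_j|$, set
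\[
X_i=\frac{Nq_i}{\sqrt{N^2+|q_i|^2}}-\sum_{l\neq i}e_{il}.
\]
Then $\nabla X\leq\mathrm{Id}$, because $\sum_{i<j}|q_i-q_j|$ is convex, and $X_i\cdot q_i\geq|q_i|-N^2$. Since $e_{ij}\cdot(e_{il}-e_{jl})\geq0$, the bounded quantity $c_{ij}=e_{ij}\cdot(X_i-X_j)$ is at most $|q_i-q_j|-2$. Therefore
\[
X\cdot\nabla U=\sum_iX_i\cdot q_i+\sum_{i<j}\Phi'(|q_i-q_j|)\,c_{ij}\longrightarrow\infty\qquad\text{as }U\to\infty,
\]
and $\theta X$ works for any $\theta$. This includes $\Phi(r)=-b\log r$ for every $b>0$. For $k\geq2$, that potential satisfies neither Assumption~\ref{ass:hess} nor a lower bound on its Hessian.
\end{Remark}

\subsection{Statement of the main results}

\subsubsection*{Weighted convergence, uniformly in the friction.}
Set $V_\eta=\rme^{\eta H}$.

\begin{Theorem}\label{thm:main}
Let Assumptions~\ref{ass:basic} and~\ref{ass:hess} hold.
\begin{itemize}
\item[(i)] For each $\eta\in(0,1)$ there are $C,\lambda>0$ such that, for all $\gamma>0$,
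\begin{equation}\label{eq:wtv}
\forall t\geq0,\quad\forall x\in\X,\qquad\sup_{|\phi|\leq V_\eta}|P_t\phi(x)-\mu(\phi)|\leq C\rme^{-\lambda\nu t}\,V_\eta(x).
\end{equation}
\item[(ii)] For each $r\in[1,\infty)$ and $\beta\in(1-r,1)$ there are $C,\lambda>0$ such that, for all $\gamma>0$, $t\geq0$ and $\phi\in L^r(\rme^{\beta H}d\mu)$,
\[
\|P_t\phi-\mu(\phi)\|_{L^r(\rme^{\beta H}d\mu)}\leq C\rme^{-\lambda\nu t}\|\phi\|_{L^r(\rme^{\beta H}d\mu)} .
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
The range of $\beta$ is optimal for $r>1$. Nonzero constants do not belong to the space if $\beta\geq1$, and $\phi\mapsto\mu(\phi)$ is unbounded on it if $\beta\leq1-r$. The order $\nu$ is optimal too. Take $\phi=f(H)$ if $\gamma\leq1$ and $\phi=f(q)+\gamma^{-1}p\cdot\nabla f(q)$ if $\gamma\geq1$, with $f$ smooth and compactly supported. Then $L\phi$ is of order $\nu$ in all the norms above, while $\phi-\mu(\phi)=-\int_0^\infty P_tL\phi\,dt$ is of order one.
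\end{Remark}

\subsubsection*{Convergence without Hessian bounds.}
We say that there is a \emph{gap at friction $\gamma$} if $\phi\mapsto P^\gamma_T\phi-\mu(\phi)$ has norm less than $1$ on $L^2(d\mu)$ for some $T>0$.

\begin{Theorem}\label{thm:transfer}
Let Assumption~\ref{ass:basic} hold, and suppose that there is a gap at one friction. Then there are $\lambda,T>0$, and a constant $C_K$ for each compact $K\subset\X$, such that for all $\gamma>0$, $t\geq0$ and $\phi\in L^2(d\mu)$,
\begin{align}
\|P_t\phi-\mu(\phi)\|&\leq\rme^{-\lambda\nu(t-T)}\|\phi-\mu(\phi)\|,\label{eq:L2}\\
\sup_{x\in K}\|P_t(x,\cdot)-\mu\|_\TV&\leq C_K\,\rme^{-\lambda\nu t/(d+1)}.\label{eq:tv}
\end{align}
\end{Theorem}

\begin{Theorem}\label{thm:virial}
Let Assumption~\ref{ass:basic} and the virial condition with a constant $\theta<1/d$ hold. Then \eqref{eq:L2} and \eqref{eq:tv} hold for all $\gamma>0$. Moreover, for each $\eta\in(0,1-d\theta)$ there are $\gamma_0,C,\lambda>0$ such that \eqref{eq:wtv} holds for all $\gamma\leq\gamma_0$.
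\end{Theorem}

By Remark~\ref{rem:examples}, the $L^2(d\mu)$ convergence of~\cite{CHSG} thus requires \eqref{eq:hess} for a single $\varepsilon<1/d$, and requires no Hessian bound when $d=1$. It also holds for the planar Coulomb gas at every coupling strength.

\subsubsection*{Limits to further weakening of the hypotheses.}

\begin{Theorem}\label{thm:counter}
There are potentials satisfying Assumption~\ref{ass:basic} of each of the following kinds.
\begin{itemize}
\item[(i)] For any $d\geq2$: the virial condition holds with $\theta=1/d$, $|\nabla U|\to\infty$ as $U\to\infty$, \eqref{eq:hess} holds for some $\varepsilon$, and $\rme^{-U}dq$ satisfies a Poincar\'e inequality, but there is no gap at any friction.
\item[(ii)] For any $d\geq1$: $U\in C^\infty(\R^d)$ and the Witten Laplacian $-\Delta+\frac14|\nabla U|^2-\frac12\Delta U$ has compact resolvent, but at every friction there is no gap and the resolvent of $L$ on $L^2(d\mu)$ is not compact.
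\item[(iii)] For $d=2$: the virial condition holds for every $\theta>0$, but for no $\eta\in(0,1)$ does \eqref{eq:wtv} hold uniformly as $\gamma\to\infty$.
\end{itemize}
\end{Theorem}

Part~(i) shows that the threshold $1/d$ in Theorem~\ref{thm:virial} is sharp for $d\geq2$. Part~(iii) shows that the virial condition cannot replace Assumption~\ref{ass:hess} in Theorem~\ref{thm:main}. Part~(ii) contradicts the Helffer--Nier conjecture. Indeed, for $\gamma=1$ the map $\phi\mapsto\rme^{-H/2}\mathcal R\phi$ turns $-L$ into the operator $\LH-\Delta_p+|p|^2/4-d/2$ on $L^2(\R^{2d})$. The closure of the latter from $C_{\rm c}^\infty$ is maximal accretive~\cite[Proposition~5.5]{HN}, so it corresponds to the generator of $P_t$.

\begin{Remark}
We do not track the dependence of the constants on the dimension, and we do not determine the largest $\varepsilon$ for which \eqref{eq:hess} guarantees a gap. The potential in (ii) oscillates strongly, so it says nothing about the Helffer--Nier conjecture for polynomials.
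\end{Remark}

\section{Proof of the main general results}\label{sec:proofs}

Unless stated otherwise, $c$ and $C$ denote positive constants which may change from line to line and do not depend on $\gamma$.

\subsection{Idea of the proof and key estimates}

Harris' theorem needs a moment bound and an overlap of transition probabilities, here both on the time scale $1/\nu$. We obtain the overlap without analyzing the limits $\gamma\to0$ and $\gamma\to\infty$, by comparing the dissipation
\[
\mathcal D^\gamma_T(\phi)=\|\phi\|^2-\|P^\gamma_T\phi\|^2
\]
at two frictions.

\begin{Proposition}\label{prop:compare}
Let $U$ satisfy Assumption~\ref{ass:basic}, or be smooth on a flat torus. For all $\gamma,\gamma',T>0$ and $\phi\in L^2(d\mu)$,
\[
\mathcal D_T^\gamma(\phi)\geq\min\Big(\frac\gamma{\gamma'},\frac{\gamma'}\gamma\Big)\,\mathcal D_T^{\gamma'}(\phi).
\]
\end{Proposition}

For fixed $T$, this transfers a gap from one friction to all the others. For small $T$, it transfers hypoelliptic smoothing, in the following form.

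\begin{Proposition}\label{prop:smooth}
Let Assumption~\ref{ass:basic} hold and let $K\subset\X$ be compact. There is $C_K$ such that, for all $\gamma>0$, $\delta\in(0,1]$ and bounded measurable $\phi$,
\[
\sup_{x\in K}|P_{\delta/\nu}\phi(x)|\leq C_K\big(\delta^{-d}\|\phi\|+\delta\|\phi\|_\infty\big).
\]
\end{Proposition}

The growth conditions on $U$ enter only through the moment bound.

\begin{Proposition}\label{prop:moment}
Let Assumption~\ref{ass:basic} hold. An estimate
\begin{equation}\label{eq:moment}
\forall t\geq0,\qquad P_tV_\eta\leq C\rme^{-c\nu t}V_\eta+b,
\end{equation}
with $C,c,b>0$ independent of $\gamma$, holds in each of the following cases:
\begin{itemize}
\item[(i)] under the virial condition, for $\eta\in(0,1-d\theta)$ and all $\gamma\leq\gamma_0$, where $\gamma_0>0$ depends on $\eta$;
\item[(ii)] under Assumption~\ref{ass:hess}, for $\eta\in(0,1)$ and all $\gamma>0$.
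\end{itemize}
\end{Proposition}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:transfer} and~\ref{thm:virial}}

We take the three propositions for granted in this subsection.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By hypothesis, there are $\gamma',T,\alpha>0$ with $\mathcal D^{\gamma'}_T(\phi)\geq\alpha\|\phi\|^2$ whenever $\mu(\phi)=0$. Since $\min(\gamma/\gamma',\gamma'/\gamma)\geq\nu_\gamma\nu_{\gamma'}$, Proposition~\ref{prop:compare} gives $\|P_T^\gamma\phi\|^2\leq(1-\alpha\nu_{\gamma'}\nu)\|\phi\|^2$ for such $\phi$. Iterating yields \eqref{eq:L2} with $\lambda=\alpha\nu_{\gamma'}/(2T)$.

For \eqref{eq:tv} we may assume $\nu t\geq1$. Let $|\phi|\leq1$, $\delta=\rme^{-\lambda\nu t/(d+1)}$ and $\psi=P_{t-\delta/\nu}\phi-\mu(\phi)$. Then $\|\psi\|_\infty\leq2$, and $\|\psi\|\leq\rme^{\lambda(1+T)}\delta^{d+1}$ by \eqref{eq:L2}. Proposition~\ref{prop:smooth}, applied to $\psi$, gives $|P_t\phi-\mu(\phi)|\leq C\delta$ on $K$.
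\end{proof}

The next lemma is Harris' theorem. We recall the proof of Hairer and Mattingly~\cite{HaiMat} to make the uniformity visible.

\begin{Lemma}\label{lem:harris}
Let $I$ be a set of frictions on which \eqref{eq:moment} holds. Suppose that there are $S>0$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{eq:overlap}
\forall\gamma\in I,\quad\forall x,y\in\{V_\eta\leq8b\},\qquad\|P_{S/\nu}(x,\cdot)-P_{S/\nu}(y,\cdot)\|_\TV\leq2-\alpha .
\end{equation}
Then \eqref{eq:wtv} holds uniformly in $\gamma\in I$.
\end{Lemma}

\begin{proof}
Write $V=V_\eta$. Condition \eqref{eq:overlap} persists when $S$ increases, so we may assume that $Q=P_{S/\nu}$ satisfies $QV\leq V/4+b$. Set $\delta=\alpha/(4b)$, $\Sigma=V(x)+V(y)$ and
\[
[\phi]=\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{2+\delta\Sigma}.
\]
If $[\phi]\leq1$, the closed intervals with center $\phi(x)$ and radius $1+\delta V(x)$ intersect pairwise, and hence have a common point. After subtracting a constant, we thus have $|\phi|\leq1+\delta V$. Consequently,
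\[
|Q\phi(x)-Q\phi(y)|\leq\|Q(x,\cdot)-Q(y,\cdot)\|_\TV+\delta(\Sigma/4+2b).
\]
If $\Sigma\leq8b$, this is at most $2-\alpha/2+\delta\Sigma/4$. If $\Sigma>8b$, it is at most $2+\delta\Sigma/2\leq2-\alpha/2+3\delta\Sigma/4$. Hence $[Q\phi]\leq(1-\alpha/4)[\phi]$.

Letting $t\to\infty$ and then $n\to\infty$ in $\mu(V\wedge n)\leq\mu((P_tV)\wedge n)$ gives $\mu(V)\leq b$. Now let $|\phi|\leq V$ and $t=nS/\nu+s$ with $0\leq s<S/\nu$. By \eqref{eq:moment}, $[P_s\phi]\leq C$, so $|P_t\phi(x)-P_t\phi(y)|\leq C(1-\alpha/4)^n(2+\delta\Sigma)$. It remains to integrate against $\mu(dy)$.
\end{proof}

\begin{Lemma}\label{lem:schur}
Fix $\gamma$ and $t>0$. Suppose that the left side of \eqref{eq:wtv} is at most $MV_\eta(x)$ for all $x$ and for $\eta\in\{\eta_1,\eta_2\}$. Then, for $r\geq1$ and $\beta=\eta_2-(r-1)\eta_1$, the operator $\phi\mapsto P_t\phi-\mu(\phi)$ has norm at most $M$ on $L^r(\rme^{\beta H}d\mu)$.
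\end{Lemma}

\begin{proof}
This is Schur's test. Let $\mathcal K$ be the operator with kernel $|k_t(x,y)-1|$ with respect to $\mu$. The hypothesis reads $\mathcal KV_{\eta_i}\leq MV_{\eta_i}$. By (F1), $k_t(x,y)=k_t(\bar y,\bar x)$. Since $H$ is even in $p$, it follows that $\mathcal K^*V_{\eta_2}\leq MV_{\eta_2}$. H\"older's inequality gives
\[
|P_t\phi-\mu(\phi)|^r\leq(MV_{\eta_1})^{r-1}\,\mathcal K\big(|\phi|^rV_{\eta_1}^{1-r}\big).
\]
Multiply by $\rme^{\beta H}=V_{\eta_2}V_{\eta_1}^{1-r}$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virial}]
Fix $\eta\in(0,1-d\theta)$ and take $\gamma_0$ from Proposition~\ref{prop:moment}(i). By (F3), Lemma~\ref{lem:harris} applies with $I=\{\gamma_0\}$. Lemma~\ref{lem:schur}, with $r=2$ and $\eta_1=\eta_2=\eta$, then gives a gap at friction $\gamma_0$. Theorem~\ref{thm:transfer} yields \eqref{eq:L2} and \eqref{eq:tv}. Since $\{V_\eta\leq8b\}$ is compact, \eqref{eq:tv} implies \eqref{eq:overlap} for all frictions, with $\alpha=1$ and $S$ large. We conclude by applying Lemma~\ref{lem:harris} with $I=(0,\gamma_0]$.
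\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:examples}(a) and Theorem~\ref{thm:virial}, \eqref{eq:tv} holds, and hence so does \eqref{eq:overlap} with $I=(0,\infty)$. Proposition~\ref{prop:moment}(ii) and Lemma~\ref{lem:harris} give (i). Part~(ii) follows from Lemma~\ref{lem:schur} with $\eta_1=(1-\beta)/r$ and $\eta_2=1-\eta_1$, both of which lie in $(0,1)$.
\end{proof}

\section{Scalings of the Lyapunov structure}\label{sec:lyap}

This section proves Proposition~\ref{prop:moment}. When $\gamma$ is large, the momentum equilibrates much faster than the position moves. We therefore allow the Lyapunov function to be much smaller than $V_\eta$, and recover the kinetic part of the weight afterwards.

\begin{Lemma}\label{lem:reduce}
The estimate \eqref{eq:moment} holds on any set of frictions for which there are smooth functions $W=W_\gamma$ with
\begin{equation}\label{eq:lyap}
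c\,\rme^{\eta U}\leq W\leq CV_\eta,\qquad LW\leq-c\nu W+C\nu .
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $c\leq1/2$. By It\^o's formula, localization and Fatou's lemma, $P_tW\leq\rme^{-c\nu t}W+C$. Hence $P_t\rme^{\eta U}\leq C\rme^{-c\nu t}V_\eta+C$. Next,
\begin{equation}\label{eq:LV}
LV_\eta=\gamma\eta\big(d-(1-\eta)|p|^2\big)V_\eta\leq-\gamma V_\eta+C\gamma\rme^{\eta U}.
\end{equation}
In the same way, $P_tV_\eta\leq\rme^{-\gamma t}V_\eta+C\gamma\int_0^t\rme^{-\gamma(t-s)}P_s\rme^{\eta U}ds$. Since $c\nu\leq\gamma/2$, the claim follows.
\end{proof}

\subsection{Small friction under the virial condition}

We use a bounded version of the classical correction $p\cdot X(q)$ of~\cite{Wu,MSH,Talay,HerMat,LuMat}.

\begin{proof}[Proof of Proposition~\ref{prop:moment}(i)]
Choose $\kappa>d$ with $\kappa\theta<1-\eta$, and set
\[
s=\gamma\kappa\,p\cdot X(q),\qquad\Psi=H+\tanh s,\qquad W=\rme^{\eta\Psi}.
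\]
Then $\rme^{-1}\leq W/V_\eta\leq\rme$ and $LW=\eta W(L\Psi+\eta\gamma|\nabla_p\Psi|^2)$. With $\tau=\tanh's$, we have $\nabla_p\Psi=p+\gamma\kappa\tau X$ and
\[
\gamma^{-1}L\Psi=d-|p|^2+\kappa\tau\big(p\cdot\nabla Xp-X\cdot\nabla U-\gamma p\cdot X\big)+\gamma^2\kappa^2|X|^2\tanh''s .
\]
The field $X$ is bounded, $\max(0,1-s^2)\leq\tau\leq1$, and $X\cdot\nabla U\geq1-C\one_K$ for a compact $K\subset\OO$. For $\gamma\leq1$ this gives
\[
\frac{LW}{\eta\gamma W}\leq-(\kappa-d)-(1-\eta-\kappa\theta)|p|^2+C\one_K(q)+C\gamma(1+|p|^2).
\]
If $\gamma_0\leq1$ is small enough and $\gamma\leq\gamma_0$, the right side is at most $-c(1+|p|^2)+C\one_K(q)$. This function is bounded above, and is at most $-c$ outside a compact subset of $\X$. Hence \eqref{eq:lyap} holds.
\end{proof}

\subsection{All frictions under the Hessian bound}

\begin{proof}[Proof of Proposition~\ref{prop:moment}(ii)]
We look for $W=\rme^{\eta U}w(F,p)$ with $F=\nabla U/\gamma$. For such a function,
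\begin{equation}\label{eq:frozen}
LW=\gamma\rme^{\eta U}\big(\mathcal Aw+\gamma^{-2}\nabla_Fw\cdot\nabla^2U\,p\big),\qquad\mathcal A=\Delta_p-(p+F)\cdot\nabla_p+\eta F\cdot p .
\end{equation}
We first construct $w$ with $F\in\R^d$ as a free variable. It will also depend on a parameter $r\geq0$, through $\rho=(|F|^2+r)^{1/2}$. The constants in the first two steps depend only on $d$ and $\eta$.

\emph{Step 1: frozen force.} Let $a=\eta(1-\eta)$, $R=\sqrt{6(d+1)/a}$ and $\kappa=12(d+1)\cosh^2R$. Define
\[
g=\rme^{\eta|p|^2/2},\quad h=\rme^{\eta(F\cdot p-\rho^2)},\quad m=\frac{\rho^2}{1+\rho^2},\quad Y=\frac{\kappa F}{\rho^2+\kappa^2},\quad u=2+\tanh(p\cdot Y),
\]
and $\Theta=(1+|p|^2)g$. We take
\[
w=Ah+m\,g\,u,
\]
with $A\geq1$ chosen below. The first term produces decay where the friction dominates the force. The second does so where the force or the momentum is large. Direct computation gives $\mathcal Ah=-a|F|^2h$ and
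\[
g^{-1}\mathcal A(gu)=(\eta d-a|p|^2)u+\Delta_pu-(1-2\eta)\,p\cdot\nabla_pu-F\cdot\nabla_pu .
\]
We have $1\leq u\leq3$, $|Y|\leq1/2$, $|\Delta_pu|\leq1$ and $|p\cdot\nabla_pu|\leq1$. Therefore
\[
g^{-1}\mathcal A(gu)\leq-\frac a2(1+|p|^2)+\left[3(d+1)-\frac a2|p|^2-\frac{\kappa|F|^2}{(\rho^2+\kappa^2)\cosh^2|p|}\right].
\]
The bracket is nonpositive if $|p|\geq R$. It is also nonpositive if $|p|\leq R$, $|F|^2\geq r$ and $\rho\geq\kappa$, since then $|F|^2/(\rho^2+\kappa^2)\geq1/4$. In all cases, its product with $g$ is at most $C_1=3(d+1)\rme^{R^2/2}$. On the set where $|p|\leq R$, $|F|^2\geq r$ and $\rho\leq\kappa$, we have $|F|^2\geq m/2$, so that
\[
\mathcal Ah\leq-\frac a2\,m\,\rme^{-\kappa R-\kappa^2}.
\]
With $A=2C_1\rme^{\kappa R+\kappa^2}/a$, we conclude that, everywhere,
\begin{equation}\label{eq:Aw}
\mathcal Aw\leq-\frac a2\,m\,\Theta+C_1m\,\one_{\{|F|^2<r\}} .
\end{equation}

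\emph{Step 2: bounds on $w$.} Since $h\leq g\,\rme^{-\eta\rho^2/2}$, we have $w\leq(A+3)g$. For the lower bound there are three cases. If $\rho\geq1$, then $m\geq1/2$. If $\rho\leq1\leq\rho|p|$, then $mg\geq\eta\rho^2|p|^2/4\geq\eta/4$. If $\rho\leq1$ and $\rho|p|\leq1$, then $h\geq\rme^{-2}$. Thus $c\leq w\leq Cg$, which gives the first part of \eqref{eq:lyap}. Moreover,
\[
|\nabla_Fh|\leq(|p|+2\rho)\,g\,\rme^{-\eta\rho^2/2},\qquad|\nabla_Fm|\leq\frac1{1+\rho^2},\qquad|\nabla_Fu|\leq\frac{\kappa|p|}{1+\rho^2}.
\]
Hence there is $C_2=C_2(d,\eta)$ such that
\begin{equation}\label{eq:DFw}
|p|\,|\nabla_Fw|\leq C_2\,\frac{\Theta}{1+\rho^2}.
\end{equation}

\emph{Step 3: the actual force.} Apply \eqref{eq:hess} with $\varepsilon=a/(4C_2)$, and set $\sigma=\max(1,C_\varepsilon/\varepsilon)$, $r=\sigma/\gamma^2$ and $F=\nabla U/\gamma$. Then $\gamma^{-2}|\nabla^2U|\leq\varepsilon\rho^2$, and \eqref{eq:frozen}--\eqref{eq:DFw} give
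\[
LW\leq\gamma m\,\rme^{\eta U}\Big(-\frac a4\Theta+C_1\one_{\{|\nabla U|^2<\sigma\}}\Big).
\]
Since $\rho\geq1/\gamma$, we have $\gamma m\geq\gamma/(1+\gamma^2)\geq\nu/2$ everywhere. On $\{|\nabla U|^2<\sigma\}$, the potential is bounded and $\gamma m\leq\min(\gamma,2\sigma/\gamma)\leq2\sigma\nu$. As $w\leq(A+3)\Theta$, the second part of \eqref{eq:lyap} follows.
\end{proof}

\section{Auxiliary estimates: proof of Propositions~\ref{prop:compare} and~\ref{prop:smooth}}\label{sec:aux}

\subsection{Comparison of two frictions}

The argument is in the spirit of Haraux's comparison of damped and undamped wave equations~\cite{Haraux}.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
By density, we may take $\phi\in C_{\rm c}^\infty(\X)$. Let $u=P^\gamma_t\phi$, $v=P_t^{\gamma'}\phi$, and
\[
a=\Big(\int_0^T\|\nabla_pu\|^2dt\Big)^{1/2},\qquad b=\Big(\int_0^T\|\nabla_pv\|^2dt\Big)^{1/2}.
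\]
Let $\zeta_n=\zeta(H/n)$, where $\zeta\in C_{\rm c}^\infty(\R;[0,1])$ equals $1$ near $0$. Then $\zeta_n$ has compact support, $\LH\zeta_n=0$ and $|\nabla_p\zeta_n|\leq Cn^{-1/2}$. If smooth functions $w,z$ satisfy $\partial_tw=\LH w+\LOU z$, integration by parts gives
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|\zeta_nw\|^2=-\langle\zeta_n\nabla_pw,\zeta_n\nabla_pz\rangle-2\langle w\nabla_p\zeta_n,\zeta_n\nabla_pz\rangle .
\end{equation}
Take $w=u$ and $z=\gamma u$, and integrate over $(0,T)$. Since $u$ is bounded, Young's inequality and Fatou's lemma show that $a<\infty$. Letting $n\to\infty$ then gives $\mathcal D_T^\gamma(\phi)=2\gamma a^2$. Likewise, $\mathcal D_T^{\gamma'}(\phi)=2\gamma'b^2$.

Now take $w=u-v$ and $z=\gamma u-\gamma'v$ in \eqref{eq:energy}. As $w$ vanishes at $t=0$, we obtain in the limit
\[
0\leq\frac12\|w(T)\|^2\leq-\gamma a^2-\gamma'b^2+(\gamma+\gamma')ab=-(a-b)(\gamma a-\gamma'b).
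\]
So $a$ lies between $b$ and $\gamma'b/\gamma$. In particular, $\gamma a^2\geq\min(\gamma/\gamma',\gamma'/\gamma)\,\gamma'b^2$.
\end{proof}

\subsection{Smoothing on the time scale $1/\nu$}

\begin{Lemma}\label{lem:torus}
Let $U\geq0$ be smooth on a flat torus of dimension $d$, and let $G=\rme^{H/2}$. For all $\gamma>0$, $t\geq0$, $\delta\in(0,1]$ and bounded measurable $\phi$,
\[
P_tG\leq CG,\qquad|P_{\delta/\nu}\phi|\leq C\delta^{-d}\|\phi\|\,G .
\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{eq:LV}, because $U$ is bounded. By (F1), it implies $\mathcal N(P_t\phi)\leq C\mathcal N(\phi)$, where $\mathcal N(\phi)=\int|\phi|G\,d\mu$.

\emph{Step 1: friction one.} Let $y_t$ solve $dq=p\,dt$, $dp=-\nabla U\,dt+\sqrt2\,dB$, and let $f=\phi/G$. Along this process, $H(y_t)-H(y_0)=\sqrt2\int_0^tp_s\cdot dB_s+td$. Girsanov's formula therefore reads
\[
P^1_t\phi(x)=G(x)\,\E_x\Big[\exp\Big(\frac{td}2-\frac14\int_0^t|p_s|^2ds\Big)f(y_t)\Big].
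\]
Let $z_t$ be the same process without the force. Since $\nabla U$ is bounded, a second use of Girsanov's formula and the Cauchy--Schwarz inequality give $\E_x|f(y_t)|\leq C(\E_xf(z_t)^2)^{1/2}$ for $t\leq1$. The momentum of $z_t$ is Gaussian with covariance $2t\,\mathrm{Id}$. Conditionally on it, the position is a periodized Gaussian with covariance $(t^3/6)\,\mathrm{Id}$. So $z_t$ has density at most $Ct^{-2d}$, and $|P_t^1\phi|\leq Ct^{-d}\|\phi\|G$. By duality,
\begin{equation}\label{eq:one}
\forall t\in(0,1],\qquad\|P^1_t\phi\|\leq Ct^{-d}\mathcal N(\phi).
\end{equation}

\emph{Step 2: arbitrary friction.} We use a discrete form of Nash's argument. Let $e(t)=\|P_t^\gamma\phi\|^2$. Apply Proposition~\ref{prop:compare} with $\gamma'=1$ to $P^\gamma_t\phi$, and then \eqref{eq:one}. For $s\in(0,1]$ this gives
\[
e(t+s)\leq(1-\nu)e(t)+\nu\|P_s^1P_t^\gamma\phi\|^2\leq(1-\nu)e(t)+C\nu s^{-2d}\mathcal N(\phi)^2 .
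\]
Iterating $n=\lceil(2d+1)/\nu\rceil$ times, we get
\[
e(t+ns)\leq2^{-2d-1}e(t)+Cs^{-2d}\mathcal N(\phi)^2 .
\]
Take $t=t_j:=2^{-j}\delta/\nu$ and $s=t_j/n$, which lies between $2^{-j}\delta/(2d+2)$ and $1$. Then, for $j\geq1$,
\[
e(t_{j-1})\leq2^{-2d-1}e(t_j)+C\,2^{2dj}\delta^{-2d}\mathcal N(\phi)^2 .
\]
Since $e$ is bounded, iterating in $j$ gives $e(t_0)\leq C\delta^{-2d}\mathcal N(\phi)^2\sum_{j\geq1}2^{-j}$. By duality, the second bound of the lemma holds almost everywhere. It holds everywhere by the strong Feller property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $k=\max_KH$. Compose $U$ with a smooth nondecreasing function which is the identity on $[0,k+2]$ and is constant on $[k+3,\infty)$. The result is constant outside a compact subset of $\OO$, so it defines a smooth potential $\wt U$ on a large flat torus. Tildes refer to this potential. Started from $x\in K$, the two processes agree up to the first time $\tau$ at which the potential energy reaches $k+1$. Hence
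\[
|P_t\phi(x)|\leq\wt P_t\big(|\phi|\one_{\{U<k+1\}}\big)(x)+\|\phi\|_\infty\,\PP_x(\tau\leq t).
\]
The measures $\mu$ and $\wt\mu$ are proportional on $\{U<k+1\}$. For $t=\delta/\nu$, Lemma~\ref{lem:torus} therefore bounds the first term by $C\delta^{-d}\|\phi\|$.

It remains to show that $\PP_x(\tau\leq t)\leq C\nu t$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,k]$ and to $1$ on $[k+1,\infty)$. For $\gamma\leq1$, set $\psi=\chi(\wt H)$, so that $\wt L\psi=\gamma\LOU\psi\leq C\gamma$. For $\gamma>1$, set $f=\chi(\wt U)$, $\psi_0=f+\gamma^{-1}p\cdot\nabla f$ and $\psi=\psi_0^2$, so that
\[
\wt L\psi=\frac2\gamma\Big[\psi_0\big(p\cdot\nabla^2f\,p-\nabla\wt U\cdot\nabla f\big)+|\nabla f|^2\Big]\leq\frac C\gamma(1+|p|^3).
\]
In both cases $\psi\geq0$, $\psi=0$ on $K$, $\psi=1$ on $\{\wt U\geq k+1\}$, and $\wt L\psi\leq C\nu\wt G$. By It\^o's formula and Lemma~\ref{lem:torus},
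\[
\PP_x(\tau\leq t)\leq\E_x\psi(\wt x_{t\wedge\tau})\leq C\nu\int_0^t\wt P_s\wt G(x)\,ds\leq C\nu t .\qedhere
\]
\end{proof}

\section{Counterexamples: proof of Theorem~\ref{thm:counter}}\label{sec:counter}

The first two examples use an effect familiar from Kramers' theory of reaction rates. A particle with inertia cannot cross a bottleneck faster than the equilibrium flux allows, however short the bottleneck is. Below, $\chi$ is a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{Lemma}\label{lem:nogap}
Fix $\gamma$. Let $\phi_n:\X\to[0,1]$ be smooth and nonzero, with $\mu(\phi_n\neq0)\to0$ and $\|L\phi_n\|_{L^1(d\mu)}/\|\phi_n\|^2\to0$. Then there is no gap at friction $\gamma$, and $(1-L)^{-1}$ is not compact.
\end{Lemma}

\begin{proof}
The unit vectors $\psi_n=\phi_n/\|\phi_n\|$ converge weakly to $0$. By It\^o's formula and the invariance of $\mu$,
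\[
\|P_t\phi_n-\phi_n\|^2\leq\|P_t\phi_n-\phi_n\|_{L^1(d\mu)}\leq t\|L\phi_n\|_{L^1(d\mu)} .
\]
Thus $\|P_t\psi_n-\psi_n\|\to0$ for every $t$. It follows that $\|P_t\psi_n-\mu(\psi_n)\|\to1$, and that the norm of $(1-L)^{-1}\psi_n=\int_0^\infty\rme^{-t}P_t\psi_n\,dt$ tends to $1$.
\end{proof}

\subsection{A chain of funnels}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
\emph{Step 1: the potential.} Let $E=\bigcup_{n\geq0}[2\cdot4^n,4^{n+1}]$, and define
\[
\sigma(s)=1-\frac4\pi\int_E\frac{ds'}{\cosh(s-s')},\qquad\omega(s)=\exp\int_0^s\sigma .
\]
The kernel $1/(\pi\cosh)$ is a probability density with a finite first moment, and it dominates the modulus of its derivative. Hence $-3<\sigma<1$, $|\sigma'|\leq1-\sigma$, and $\log\omega(s)=s-4|E\cap[0,s]|+O(1)$ for $s\geq0$. In particular,
\begin{equation}\label{eq:omega}
\omega(s)\leq C\rme^{-s/3}\quad\text{for }s\geq0,\qquad\omega(s)\asymp\rme^{s-8N/3}\quad\text{for }s\in[N,2N],\ N=4^n,
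\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants.

Let $B$ be the open unit ball of $\R^{d-1}$. We take for $\OO$ the image of $(0,\infty)\times B$ under the diffeomorphism $\Psi(s,z)=(\int_0^s\omega,\ \omega(s)z)$, and set
\[
U\circ\Psi=G:=v(s)+b(z),\qquad b(z)=\frac1{1-|z|^2}.
\]
Here $v$ is smooth and positive, with $v(s)=1/s$ near $0$ and $v(s)=sd$ for $s\geq1$. The set $\OO$ is bounded and Assumption~\ref{ass:basic} holds.

We have $D\Psi=\omega J$, where $J(\xi,\zeta)=(\xi,\zeta+\sigma\xi z)$. The matrices $J$ and $J^{-1}$ are bounded together with their first derivatives, and $\det J=1$. Therefore
\[
|\nabla U|\asymp\omega^{-1}|\nabla G|,\qquad|\nabla^2U|\leq C\omega^{-2}\big(|\nabla G|+|\nabla^2G|\big).
\]
Outside a compact set, $|\nabla G|\geq1$ and $|\nabla^2G|\leq C|\nabla G|^2$. This gives \eqref{eq:hess} for some $\varepsilon$. Moreover, $\omega\to0$ as $s\to\infty$, and $|\nabla G|\to\infty$ as $s\to0$ or $|z|\to1$. Hence $|\nabla U|\to\infty$ as $U\to\infty$.

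\emph{Step 2: the Poincar\'e inequality.} The measure $\omega^{d-2}\rme^{-G}ds\,dz$ is the product of $\rme^{-b}dz$ and $\rme^{-\tilde v}ds$, where $\tilde v=v-(d-2)\log\omega$. The function $b$ is uniformly convex, while $\tilde v'\leq-2$ near $0$ and $\tilde v'\geq2$ on $[1,\infty)$. By the Brascamp--Lieb inequality, Muckenhoupt's criterion and tensorization (see~\cite[Chapter~4]{BGL}), this product satisfies a Poincar\'e inequality. As $\omega$ is bounded, for every $f\in H^1(\rme^{-U}dq)$ there is a constant $c_f$ with
\[
\int_\OO(f-c_f)^2\rme^{-U}\leq C\!\int(f\circ\Psi-c_f)^2\omega^{d-2}\rme^{-G}\leq C\!\int|\nabla(f\circ\Psi)|^2\omega^{d-2}\rme^{-G}\leq C\!\int_\OO|\nabla f|^2\rme^{-U}.
\]

\emph{Step 3: the virial condition.} Regard $X_0=\partial_s\Psi=\omega\,(1,\sigma z)$ as a vector field on $\OO$. Then $|X_0|\leq4\omega$ and $X_0\cdot\nabla U=v'$. For $y=(\xi,\zeta)\in\R\times\R^{d-1}$,
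\[
y\cdot\nabla X_0\,y=\sigma|y|^2+\sigma'\xi\,z\cdot\zeta\leq\frac{1+\sigma}2|y|^2 .
\]
Choose an interval $[s_1,s_2]\subset[1,\infty)$ of length $10$ on which $\sigma\leq-1$. Choose a smooth function $a(s)$ equal to $0$ for $s\leq s_1$ and to $1$ for $s\geq s_2$, with $0\leq a'\leq1/8$. The symmetric part of $\nabla(aX_0)$ is at most $a(1+\sigma)/2+4a'$. This is less than $1$ everywhere, and is bounded away from $1$ for $s\leq s_2+1$.

The field $X_1=\chi(s_2+1-s)\,D\Psi\,(-1,z)$ is bounded, has a bounded gradient, and vanishes for $s\geq s_2+1$. So for small $\delta>0$, the field $X=(aX_0+\delta X_1)/d$ satisfies $y\cdot\nabla Xy\leq|y|^2/d$. Finally,
\[
X\cdot\nabla U=a(s)+\frac\delta d\,\chi(s_2+1-s)\big(z\cdot\nabla b-v'\big),
\]
and $z\cdot\nabla b-v'\to\infty$ as $G\to\infty$ within $\{s\leq s_2+1\}$. Hence $X\cdot\nabla U\geq1$ outside a compact set.

\emph{Step 4: absence of a gap.} Fix $\gamma$, on which the constants may now depend. Fix a nonzero $f\in C_{\rm c}^\infty((0,1);[0,1])$. For large $N=4^n$, set
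\[
\phi_n=\chi(s-N)\,f_N(H),\qquad f_N(H)=f\Big(\frac{2Nd-H}{\sqrt N}\Big).
\]
On the support of $\phi_n$ we have $H=sd+Z$ with $Z=b(z)+|p|^2/2$, and hence $N\leq s\leq2N$. In particular $\mu(\phi_n\neq0)\to0$. Under $\mu$, the variable $s$ is independent of $(z,p)$ and has density proportional to $\omega^d\rme^{-v}$. By \eqref{eq:omega}, this density is comparable to the constant $m_N=\rme^{-8Nd/3}$ on $[N,2N]$.

For fixed $(z,p)$, the condition $0<2Nd-sd-Z<\sqrt N$ defines an interval of values of $s$ of length $\sqrt N/d$. This interval lies in $[N+1,2N]$ on the event $\{Z\leq2\}$, which has positive probability. Therefore
\[
\|\phi_n\|^2\geq c\,m_N\sqrt N .
\]
On the other hand,
\[
L\phi_n=\gamma\chi(s-N)\,\LOU f_N(H)+\frac{p_1}{\omega(s)}\,\chi'(s-N)f_N(H).
\]
The first term is at most $CN^{-1/2}(1+|p|^2)$ in modulus and vanishes unless $s$ lies in both $[N,2N]$ and the interval above. Its $L^1(d\mu)$ norm is thus at most $Cm_N$. The second term vanishes unless $s\in[N,N+1]$ and $Z\geq Nd-\sqrt N-d$. Since $|p_1|\rme^{9Z/10}\in L^1(d\mu)$, its $L^1(d\mu)$ norm is at most
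\[
Cm_N\exp\Big(\frac{5N}3-\frac9{10}\big(Nd-\sqrt N\big)\Big)\leq Cm_N ,
\]
where we used $d\geq2$. Lemma~\ref{lem:nogap} concludes the proof.
\end{proof}

\subsection{Thin barriers}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(ii)]
Let $\zeta\in C_{\rm c}^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$, and let $\delta_n=\rme^{-3(n+1)^4}$. Define
\[
U(q)=u(q_1)+\sum_{i\geq2}q_i^2,\qquad u(s)=s^4+\sum_{n\geq1}n^4\,\zeta\Big(\frac{s-n}{\delta_n}\Big).
\]
Then $u\geq s^4$ and $\int_\R(\rme^{u}-\rme^{s^4})\,ds\leq\sum_n2\delta_n\rme^{2(n+1)^4}<\infty$. Hence $|\int_0^s\rme^u|\leq C\rme^{s^4}(1+|s|)^{-3}$, and the Cauchy--Schwarz inequality gives
\[
|f(s)-f(0)|^2\,\rme^{-u(s)}\leq\frac{C}{(1+|s|)^{3}}\int_\R|f'|^2\rme^{-u}.
\]
A bounded sequence in $H^1(\rme^{-u}ds)$ has a locally uniformly convergent subsequence. By the last inequality and dominated convergence, this subsequence converges in $L^2(\rme^{-u}ds)$. So $-\partial_s^2+u'\partial_s$ has compact resolvent. By separation of variables, the same is true of $-\Delta+\nabla U\cdot\nabla$, which is unitarily equivalent to the Witten Laplacian.

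Now let $\phi_n=\chi(2(q_1-n)/\delta_n)$. The function $L\phi_n=p_1\partial_{q_1}\phi_n$ is supported where $u\geq2n^4$, so $\|L\phi_n\|_{L^1(d\mu)}\leq C\rme^{-2n^4}$. Integrating over $q_1\in[n+\frac14,n+\frac34]$ gives $\|\phi_n\|^2\geq c\,\rme^{-(n+1)^4}$. Lemma~\ref{lem:nogap} applies.
\end{proof}

\subsection{A narrow valley}

We use two classical facts about $dQ_s=-\nabla\widehat U(Q_s)\,ds+\sqrt2\,dB_s$, where $\widehat U\in C_{\rm c}^\infty(\R^2)$. First, its transition density is at most $Cs^{-1}\exp(-|q-q'|^2/(Cs))$, where $C$ depends only on a bound for $\|\widehat U\|_\infty$; this is Aronson's estimate, see~\cite{SC}. Second, if $q_t$ solves \eqref{eq:sde} with potential $\widehat U$ and a fixed initial condition, then $(q_{\gamma s})_s$ converges in law to $Q$ as $\gamma\to\infty$, for the topology of locally uniform convergence~\cite[Chapter~10]{Nelson}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(iii)]
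For a smooth, positive and increasing function $M$ to be chosen, let
\[
U(q)=|q|^2\Big(2-\frac1{1+q_2^2M(|q|^2)}\Big),\qquad q\in\R^2 .
\]
The second factor takes values in $[1,2]$ and is nondecreasing along rays. Hence $q\cdot\nabla U\geq2|q|^2$, and Remark~\ref{rem:examples}(c) applies.

For $n\geq2$, let $B_n$ be the open unit disc centered at $(n,0)$. Take $\widehat U\in C_{\rm c}^\infty(\R^2)$ equal to $U$ on $B_n$, with $\|\widehat U\|_\infty\leq2(n+2)^2$. By Aronson's estimate and the strong Markov property, there are $s_n,\alpha_n>0$, \emph{independent of $M$}, with the following property. Started at $(n,0)$, the process $Q$ stays in $B_n$ during $[0,s_n]$ and ends in $\{|q_2|>\alpha_n\}$ with probability at least $1/2$.

Choose $M$ with $M((n-1)^2)\geq\alpha_n^{-2}$ for all $n\geq2$. On the event just described, the final value of $U$ is at least $\frac32(n-1)^2$. This event is open in path space. For the initial condition $x_n=((n,0),0)$, it follows that
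\[
\liminf_{\gamma\to\infty}P^\gamma_{\gamma s_n}V_\eta(x_n)\geq\tfrac12\,\rme^{3\eta(n-1)^2/2},\qquad\text{whereas}\qquad V_\eta(x_n)=\rme^{\eta n^2}.
\]
For large $n$, this contradicts the bound $P_tV_\eta\leq CV_\eta+\mu(V_\eta)$ that a uniform estimate \eqref{eq:wtv} would imply.
\end{proof}

\end{document}
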